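\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\AC}{\mathsf{AC}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Site}{\mathcal{C}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\yon}{\mathbf{y}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}[1]{\lVert #1\rVert}
\newcommand{\cst}[1]{\underline{#1}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Cubical Sets with Higher Symmetries:\\
the hierarchy of choice axioms in homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
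\maketitle

\begin{abstract}
We determine all implications between the higher axioms of choice of
homotopy type theory, answering the open questions in Exercises 7.8
and 7.10 of the HoTT book. Up to equivalence, the nontrivial axioms
form one chain $\AC_0,\AC_1,\dots,\AC_\infty$. For finite $n$, the
axiom $\AC_n$ says that sets have no cohomology in degrees
$1,\dots,n+1$. We prove that the chain is strict by interpreting type
theory in cubical sets acted on by products of Eilenberg--Mac~Lane
groups. In particular, the axiom of choice for sets is consistent with
a countable family of connected groupoids whose product is empty, and
it does not imply that every groupoid is covered by a set.
\end{abstract}

\tableofcontents

\section{Introduction}

This work applies the cubical interpretation of univalence of Cohen,
Coquand, Huber and M\"ortberg~\cite{CCHM} to a question about the
axiom of choice. In homotopy type theory this axiom has many forms.
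One may choose from a family of sets, of groupoids or of arbitrary
types, and one may ask for the mere existence of a choice or for an
element of a higher truncation. The book~\cite{HoTT} introduces axioms
$\AC_{n,m}$ in Exercise~7.8 and the $m$-connected axioms of choice in
Exercise~7.10. In both places it leaves open which of them imply
which. The first case is whether choice for sets implies choice for
groupoids. The familiar models do not decide this: simplicial
sets~\cite{KL} satisfy both, and the sheaf models built to refute
choice~\cite{CMR,CRS} satisfy neither. We answer the questions
completely, in two steps.

The first step shows that many of the axioms coincide. For $m<n$, the
axiom $\AC_{n,m}$ is equivalent to the axiom $\AC_n$ which says that a
product of inhabited $n$-types over a set is inhabited. Every
$m$-connected axiom of choice is equivalent to $\AC_\infty$. These
facts follow from a characterization of $\AC_n$ by the vanishing of
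cohomology, which extends a set-theoretic theorem of
Blass~\cite{Blass} to all degrees.

The second step shows that nothing else coincides. The idea we take
from~\cite{CCHM} is to treat fibrancy as an \emph{operation} that
extends partial elements and commutes with every substitution. One can
then enlarge the class of substitutions and still obtain univalent
universes by glueing. We add substitutions that translate by a cube of
the group $K(\ZZ/2,n+1)$, with infinitely many independent copies of
this group. The $n$-types cannot detect these symmetries, so $\AC_n$
holds, but the symmetries obstruct choice for $(n+1)$-types. The main
tool is that a proposition holds in a context as soon as it holds at
the points of that context. We prove this with a connection and two
compositions.

Sections~\ref{sec:choice} and~\ref{sec:cohomology} take place inside
type theory and carry out the first step. Sections~\ref{sec:model}
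to~\ref{sec:choice-model} construct and study the models.
Section~\ref{sec:hierarchy} states the classification
(Theorem~\ref{thm:main}) and three consequences.

\section{Choice principles}\label{sec:choice}

By HoTT we mean the type theory of~\cite{HoTT}, with a hierarchy of
univalent universes and higher inductive types. An axiom is assumed in
all universes at once. We write $\tr{A}_m$ for the $m$-truncation and
$\tr{A}$ for $\tr{A}_{-1}$. A type $A$ is \emph{inhabited} if $\tr{A}$
holds. Every type counts as an $\infty$-type, and $\tr{A}_\infty=A$.

We use the following facts from \cite[Chapter~7]{HoTT}. For $m\geq0$,
a type is $m$-connected if and only if it is inhabited and its path
types are $(m-1)$-connected. The fibers of $A\to\tr{A}_m$ are
$m$-connected, and the type $|a|=|b|$ in $\tr{A}_{m+1}$ is equivalent
to $\tr{a=b}_m$. If $A$ is $m$-connected and $B$ is an $m$-type, the
constant map $B\to(A\to B)$ is an equivalence.

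We also use that $\pi_k$ is an equivalence from the category of
pointed $(k-1)$-connected $k$-types to the category of groups if
$k=1$, and of abelian groups if $k\geq2$~\cite{LF,BvDR}. Its inverse
is written $K(-,k)$. For abelian $G$ we have
$\Omega K(G,k+1)\simeq K(G,k)$.

\begin{definition}
For $-1\leq n,m\leq\infty$, the axiom $\AC_{n,m}$ provides, for every
set $X$ and every family $Y$ of $n$-types over $X$, a function
\[
  \prod_{x:X}\tr{Y\,x}_m\;\to\;\Big\lVert\prod_{x:X}Y\,x\Big\rVert_m .
\]
We write $\AC_n$ for $\AC_{n,-1}$. For finite $m\geq-1$, the
\emph{$m$-connected axiom of choice} $\CC_m$ says that a product of
$m$-connected types over a set is $m$-connected.
\end{definition}

The usual axiom of choice is $\AC_0$. If $m\geq n$, the truncations
have no effect and $\AC_{n,m}$ is provable. Note that $\AC_{n,m}$
imposes no equation on the function it provides. The first part of the
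next lemma is essentially \cite[Exercise~7.10(i)]{HoTT}.

\begin{lemma}\label{lem:conn}
Let $-1\leq m<n\leq\infty$.
\begin{enumerate}
\item $\AC_n$ implies that a product of $m$-connected $n$-types over a
  set is $m$-connected.
\item If all such products are $m$-connected, then $\AC_{n,m}$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is by induction on $m$: the product is inhabited by
$\AC_n$, and its path types are products of $(m-1)$-connected
$n$-types. For the second part, each fiber of
$\prod_xY\,x\to\prod_x\tr{Y\,x}_m$ is a product of fibers of the maps
$Y\,x\to\tr{Y\,x}_m$, and these are $m$-connected $n$-types. So we
have an $m$-connected map into an $m$-type. It induces an equivalence
$\tr{\prod_xY\,x}_m\simeq\prod_x\tr{Y\,x}_m$, and we take the inverse.
\end{proof}

\section{Choice and cohomology}\label{sec:cohomology}

For a family $A$ of abelian groups over a set $X$, let
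$H^k(X;A)=\tr{\prod_xK(A\,x,k)}_0$. For $k\geq1$, let $\V_k$ be the
statement that $H^k(X;A)$ is trivial for all $X$ and $A$.
Equivalently, a product over a set of pointed $(k-1)$-connected
$k$-types with abelian $\pi_k$ is connected. Let $\V_k^c$ be the same
statement for constant families $A$ only.

\subsection{From choice to cohomology}

\begin{lemma}\label{lem:vanish}
If $-1\leq m<n\leq\infty$, then $\AC_{n,m}$ implies $\V_k$ for every
finite $k$ with $1\leq k\leq n+1$.
\end{lemma}
\begin{proof}
Let $l=\max(m+1,k-1)$, so that $l\leq n$. Let
$B=\prod_xK(A\,x,l+1)$, with base point $o$. For $b:B$ and $x:X$, the
type $o\,x=b\,x$ is an $(l-1)$-connected $l$-type. It is therefore an
$n$-type with contractible $m$-truncation. Applying $\AC_{n,m}$ to
this family, with $b$ as a parameter, we get an element of
\[
  \prod_{b:B}\tr{o=b}_m\;\simeq\;
  \prod_{b:B}\big(|o|=_{\tr{B}_{m+1}}|b|\big).
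\]
By induction on the truncation, $\tr{B}_{m+1}$ is contractible. Hence
$\Omega^jB\simeq\prod_xK(A\,x,l+1-j)$ is connected for
$0\leq j\leq m+1$. The value $j=l+1-k$ is in this range.
\end{proof}

\subsection{Degree one}

The next proof adapts the argument of Diaconescu~\cite{Diaconescu}.

\begin{lemma}\label{lem:lem}
$\V_1^c$ implies excluded middle. Given excluded middle, $\V_k^c$
implies $\V_k$.
\end{lemma}
\begin{proof}
Let $P$ be a proposition. Its suspension $\Sigma P$ is a set
\cite[Section~10.1.5]{HoTT}. Let $G$ be the subgroup of those
$g:\ZZ/2$ such that $g=0$ or $P$. Define $t:\Sigma P\to K(G,1)$ by
sending both poles to the base point and every meridian to the loop
$1$, which is in $G$ when $P$ holds. By $\V_1^c$, and since the goal
is a proposition, we may assume a homotopy from the constant map to
$t$. The difference of its values at the two poles is an element $g:G$
such that $P$ implies $g=1$. If $g=0$, then $\neg P$. If $g=1$, then
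$P$ by the definition of $G$.

Given excluded middle, $X$ has decidable equality. So each $A\,x$ is a
retract of $G=\prod_yA\,y$, by maps defined for all $x$ at once. Thus
$\prod_xK(A\,x,k)$ is a retract of $X\to K(G,k)$, and a retract of a
connected type is connected.
\end{proof}

With excluded middle available, we can argue as in set theory
(cf.~\cite{Blass}).

\begin{lemma}\label{lem:blass}
$\V_1$ implies $\AC_0$.
\end{lemma}
\begin{proof}
Let $Y$ be a family of inhabited sets over $X$, and let
$Z=\sum_xY\,x$. It suffices to show that there merely is a function
choosing an element from every inhabited subset $S$ of $Z$.

Consider the finitely supported functions $S\to\ZZ$. Those with sum
$0$ form an abelian group $A_S$, and those with sum $1$ form an
$A_S$-torsor. The type of $A_S$-torsors is a $K(A_S,1)$, pointed by
the trivial torsor. By $\V_1$ we may thus assume given, for all $S$, a
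finitely supported $c_S:S\to\ZZ$ with sum $1$.

Let $f(S)$ be the subset on which $c_S$ takes its largest value. This
value is positive, so $f(S)$ is finite and inhabited. If $f(S)=S$,
then $c_S$ is constant, so the cardinality of $S$ divides $1$. Hence
the decreasing sequence of finite sets $f(S),f^2(S),\dots$ is
eventually a fixed singleton, and we choose its element.
\end{proof}

\subsection{Higher degrees}

\begin{lemma}\label{lem:simply}
Assume $\V_2,\dots,\V_k$. Then a product over a set of pointed simply
connected $k$-types $B\,x$ is connected.
\end{lemma}
\begin{proof}
For $k=1$ the factors are contractible. Let $k\geq2$ and
$s:\prod_xB\,x$. By induction, the image of $s$ in
$\prod_x\tr{B\,x}_{k-1}$ is merely equal to the base point. So $s$
merely lifts to $\prod_xF\,x$, where $F\,x$ is the fiber of
$B\,x\to\tr{B\,x}_{k-1}$ over the base point. Each $F\,x$ is a pointed
$(k-1)$-connected $k$-type. By $\V_k$ the lift, and hence $s$, is
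merely equal to the base point.
\end{proof}

\begin{lemma}\label{lem:gerbe}
For finite $n\geq0$, the axioms $\AC_0$ and $\V_2,\dots,\V_{n+1}$
together imply $\AC_n$.
\end{lemma}
\begin{proof}
We use induction on $n$. Let $n\geq1$ and let $Y$ be a family of
inhabited $n$-types over a set $X$. By $\AC_{n-1}$ we may choose an
element of each $\tr{Y\,x}_{n-1}$. Replacing $Y\,x$ by the fiber over
this element, we may assume that $Y\,x$ is $(n-1)$-connected.

Let $O$ be the type of ordinals equipped with a group structure,
abelian if $n\geq2$. This type is a set, and by $\AC_0$ every group
(abelian if $n\geq2$) is merely isomorphic to a member of it
\cite[Sections~10.3 and~10.4]{HoTT}. Any element of $Y\,x$ exhibits
$Y\,x$ as some $K(G,n)$. Hence
\[
  \sum_{G:O}\tr{K(G,n)=Y\,x}_0
\]
is an inhabited set. By $\AC_0$ we may assume given an element
$(G_x,e_x)$ of it for every $x$. Now let
\[
  B\,x=\sum_{Z:n\text{-}\mathsf{Type}}\tr{K(G_x,n)=Z}_0 .
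\]
This is a fiber of the map from $n\text{-}\mathsf{Type}$ to its
$1$-truncation, so it is a simply connected $(n+1)$-type. It is
pointed by $K(G_x,n)$. By Lemma~\ref{lem:simply}, the section
$x\mapsto(Y\,x,e_x)$ is merely equal to the base section. So we merely
have $\prod_x(K(G_x,n)=Y\,x)$, and transporting the base points gives
an element of $\prod_xY\,x$.
\end{proof}

\begin{theorem}\label{thm:finite}
For $-1\leq m<n<\infty$, the following are equivalent in HoTT:
\begin{enumerate}
\item $\AC_n$;
\item $\AC_{n,m}$;
\item $H^k(X;G)$ is trivial for all sets $X$, all abelian groups $G$,
  and $1\leq k\leq n+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:conn} gives $(1)\Rightarrow(2)$, and
Lemma~\ref{lem:vanish} gives $(2)\Rightarrow(3)$.
Lemmas~\ref{lem:lem}, \ref{lem:blass} and~\ref{lem:gerbe} give
$(3)\Rightarrow(1)$.
\end{proof}

\begin{theorem}\label{thm:infinite}
For finite $m\geq-1$, the axioms $\AC_\infty$, $\CC_m$ and
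$\AC_{\infty,m}$ are equivalent in HoTT.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:conn}, each of the first two implies the next.
Assume $\AC_{\infty,m}$. It implies $\AC_{m+1,m}$, and hence
$\AC_{m+1}$ by Theorem~\ref{thm:finite}. For a family $Y$ of inhabited
types we thus merely have an element of $\prod_x\tr{Y\,x}_m$. By
$\AC_{\infty,m}$ it gives an element of $\tr{\prod_xY\,x}_m$, so the
product is inhabited.
\end{proof}

\section{Cubical sets with higher symmetries}\label{sec:model}

From now on the metatheory is ZFC with infinitely many inaccessible
cardinals.

\subsection{Composition}

Let $\Site$ be a small category. Let $\II$ be a presheaf of bounded
distributive lattices on $\Site$ with $0\neq1$ at every object, and
suppose that the product of $\II$ with any representable is
representable. We reason in the extensional type theory of presheaves
on $\Site$. Any truth value $\varphi$ may be the extent of a partial
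element.

A \emph{composition structure} on a type $A$ over $\Gamma$ takes a
path $\rho:\II\to\Gamma$, partial elements $u\,i:A(\rho\,i)$ of extent
$\varphi$ for $i:\II$, and an element $a:A(\rho\,0)$ equal to $u\,0$
on $\varphi$. It returns
\[
  \comp^i\;A(\rho\,i)\;[\varphi\mapsto u\,i]\;a\;:\;A(\rho\,1),
\]
equal to $u\,1$ on $\varphi$. We also require the operation with $0$
and $1$ exchanged. These operations are maps of presheaves, so they
commute with all restrictions. A type with a composition structure is
called \emph{fibrant}.

The following result is proved in~\cite{CCHM} for De~Morgan cubes. It
is extended to this setting and to higher inductive types
in~\cite{OP,LOPS,CHM}; see \cite[Section~3.1]{CHS} for the statement
in this generality.

\begin{theorem}\label{thm:cchm}
The fibrant types form a model of HoTT. Its identity types are
equivalent to the path types defined from $\II$.
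\end{theorem}

Let $P$ be a fibrant type and let $h$ give a path between any two of
its elements. We call such a $P$ a \emph{proposition}. Any element
$a:P$ lets us extend any partial element $u$ of $P$, as in
\cite[Section~5.1]{CCHM}:
\[
  \ext\;[\varphi\mapsto u]\;a\;=\;
  \comp^i\;P\;[\varphi\mapsto h\;a\;u\;i]\;a .
\]
This is an element of $P$ that equals $u$ on $\varphi$.

An \emph{open box} is an inclusion
$(\Delta\times\{e\})\cup(U\times\II)\subseteq\Delta\times\II$, where
$U\subseteq\Delta$ are presheaves and $e\in\{0,1\}$. A presheaf admits
a composition structure if and only if maps into it extend along all
open boxes. One direction is the filling operation of
\cite[Section~4.4]{CCHM}. For the other, take $\Delta$ to be the
presheaf of all inputs to composition.

\begin{lemma}\label{lem:adjoint}
Let $F$ be a left adjoint between presheaf categories equipped with
intervals. Suppose that $F$ preserves monomorphisms and commutes with
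$-\times\II$ and its two end inclusions. Then the right adjoint of $F$
preserves the property of having extensions along open boxes.
\end{lemma}
\begin{proof}
The domain of an open box is the pushout of $\Delta$ and $U\times\II$
under $U$. So $F$ sends open boxes to open boxes, and we transpose.
\end{proof}

\subsection{Eilenberg--Mac~Lane groups}

A \emph{cube} is a poset $2^p$, where $2=\{0<1\}$, and $\bot$ denotes
its least element. A \emph{cubical set} is a presheaf on the category
of cubes and monotone maps, and the interval is $\yon2$. Compared
with~\cite{CCHM}, we keep the connections and drop the reversal. This
is needed in Lemma~\ref{lem:cell}.

Every finite nonempty chain is a retract of a cube, so a cubical set
restricts to a simplicial set. This triangulation functor preserves
limits and colimits and sends $\yon2^p$ to $(\Delta^1)^p$. It has a
right adjoint $N$, where $NZ(2^p)$ is the set of maps
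$(\Delta^1)^p\to Z$, and the triangulation of $NZ$ is
$Z$~\cite{Sattler18,SW}. The functor $N$ preserves products, path
spaces and homotopies. By Lemma~\ref{lem:adjoint} it sends Kan
complexes to fibrant cubical sets.

Let $K_d$ be the image under $N$ of the standard simplicial abelian
group $K(\ZZ/2,d)$. It is a fibrant cubical abelian group. The loop
space of $K_{d+1}$ is homotopy equivalent to $K_d$, and $K_0$ is
discrete with two elements. For $d\geq1$, the cubical set $K_d$ has
exactly one vertex.

\subsection{The base category}

Fix a cardinal $\kappa$, either $\omega$ or $\omega_1$, and integers
$d_\beta\geq1$ for $\beta<\kappa$. We call the ordinals
$\alpha<\kappa$ \emph{stages} and put
\[
  G_\alpha=\prod_{\beta<\alpha}K_{d_\beta}.
\]

\begin{definition}
The objects of $\Site$ are the pairs $(\alpha,I)$ of a stage and a
cube. There are morphisms $(\alpha',I')\to(\alpha,I)$ only if
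$\alpha'\geq\alpha$. They are then the pairs $(f,g)$ of a monotone map
$f:I'\to I$ and an element $g\in G_\alpha(I')$. Composition is
\[
  (f,g)\circ(f',g')=(ff',\;gf'+g'|_\alpha),
\]
where $g'|_\alpha$ is the projection of $g'$ to $G_\alpha$.
\end{definition}

A presheaf $\Gamma$ on $\Site$ consists of cubical sets
$\Gamma_\alpha$ with an action of $G_\alpha$, and compatible maps
$\Gamma_\alpha\to\Gamma_{\alpha'}$ that are equivariant along
$G_{\alpha'}\to G_\alpha$. So an element coming from stage $\alpha$ is
fixed by the factors $K_{d_\beta}$ with $\beta\geq\alpha$.

A cubical set $Z$, or just a set, gives a constant presheaf $\cst{Z}$
with trivial actions. We take $\II=\cst{\yon2}$. Let $T_\beta$ be the
presheaf that is empty at stages $\alpha\leq\beta$ and is
$K_{d_\beta}$ at later stages, where the factor $\beta$ acts by
translation and the other factors act trivially. Put
\[
  T_\alpha^{\alpha'}=\prod_{\alpha\leq\beta<\alpha'}T_\beta,
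  \qquad J_\alpha=T_0^\alpha,
  \qquad\text{so that}\quad
  J_{\alpha'}=J_\alpha\times T_\alpha^{\alpha'}.
\]
The presheaf represented by $(\alpha,I)$ is
$J_\alpha\times\cst{\yon I}$. Its product with $\II$ is represented by
$(\alpha,I\times2)$, so Theorem~\ref{thm:cchm} applies.

A \emph{point} of $\Gamma$ is a map $J_\alpha\to\Gamma$ for some
$\alpha$, that is, a vertex of some $\Gamma_\alpha$. Every nonempty
presheaf has a point. Since $G_\alpha$ has one vertex, the only map
$J_{\alpha'}\to J_\alpha$ is the projection, and it exists when
$\alpha'\geq\alpha$.

\begin{lemma}\label{lem:fibrant}
If $Z$ is a fibrant cubical set, then $\cst{Z}$ is fibrant, and its
path space is the constant presheaf on the path space of $Z$. The
presheaves $T_\alpha^{\alpha'}$ are fibrant.
\end{lemma}
\begin{proof}
The functor $Z\mapsto\cst{Z}$ has the left adjoint
$\Gamma\mapsto\colim_\alpha\Gamma_\alpha/G_\alpha$. Both passing to
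orbits and the directed colimit preserve injections and commute with
$-\times\II$. So Lemma~\ref{lem:adjoint} applies. The claim on paths
holds because
$\cst{Z}^{\II}(\alpha,I)=\cst{Z}(\alpha,I\times2)=Z(I\times2)$.

Let $T=T_\alpha^{\alpha'}$ and
$G=\prod_{\alpha\leq\beta<\alpha'}K_{d_\beta}$. The map
\begin{equation}\label{eq:torsor}
  T\times\cst{G}\to T\times T,\qquad(\tau,g)\mapsto(\tau,\tau+g)
\end{equation}
is an isomorphism. Given a map from an open box to $T$, subtract its
restriction to $\Delta\times\{e\}$, extend in $\cst{G}$, and add the
restriction back.
\end{proof}

Paths in $\cst{\kappa}$ are constant, so $\beta\mapsto T_\beta$ and
$\alpha\mapsto J_\alpha$ are fibrant families over $\cst{\kappa}$.

\subsection{Sheaves}

Let $Q_\alpha$ be the propositional truncation of $J_\alpha$ in the
model of fibrant types. A fibrant type $B$ is a \emph{sheaf} if the
constant map $B\to(Q_\alpha\to B)$ is an equivalence for all
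$\alpha:\cst{\kappa}$. Since $Q_\alpha$ is a proposition, it is enough
that each of these maps has a left inverse.

This is nullification at a family of propositions, for which we use
the following results of~\cite{RSS}. Sheaves are closed under sums,
path types, and products over arbitrary fibrant types. The type of
sheaves in a universe is a sheaf. There is a reflection $\eta:B\to LB$
onto sheaves, and it is a left exact modality; in particular it
commutes with loop spaces.

The sheaves therefore form a model $\Sh$ of HoTT. A higher inductive
type is interpreted in $\Sh$ by adding the constructors that make it a
sheaf~\cite{CRS}; see also \cite[Section~2]{CHS}. From now on,
$\tr{-}$, ``inhabited'' and ``connected'' refer to $\Sh$. Being an
$n$-type has the same meaning in both models.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If a proposition $P$ is a sheaf, then $T_\alpha^{\alpha'}\to P$
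  implies $P$. In particular, if such a $P$ over $J_\alpha$ has a
  section over some $J_{\alpha'}$, then it has one over $J_\alpha$.
\item For every set $S$, the type $\cst{S}$ is a sheaf.
\item An inhabited sheaf $B$ over $J_\alpha$ has a section over
  $J_{\alpha'}$ for some $\alpha'\geq\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) From $T_\alpha^{\alpha'}\to P$ we get $J_{\alpha'}\to P$, then
$Q_{\alpha'}\to P$, and then $P$.

(2) At all sufficiently late stages, $\yon(\alpha',I)\times Q_\alpha$
is a nonempty connected cubical set. Indeed, $G_{\alpha'}$ and
$\yon I$ are connected, and any two vertices of $Q_\alpha$ are joined
by an edge. So every map from this presheaf to $\cst{S}$ takes exactly
one value, and $\cst{S}\to(Q_\alpha\to\cst{S})$ is an isomorphism.

(3) If the total presheaf of $B$ is nonempty, any point of it is such
a section. Otherwise we have a map $B\to\emptyset$, and so a map
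$\tr{B}\to\emptyset$ by (2). This is impossible, since $\tr{B}$ has a
section over the nonempty presheaf $J_\alpha$.
\end{proof}

By (2), the natural numbers of $\Sh$ are $\cst{\NN}$, and
$\cst{\kappa}$ is a set in $\Sh$.

\section{Sections of propositions}\label{sec:sections}

A section of a type must commute with all maps of cubes and all group
actions. In this section we show that, for a proposition that is a
sheaf, these conditions can always be met. The first step is the
classical argument for flabby sheaves.

\begin{lemma}\label{lem:union}
Let $P$ be a proposition over $\Gamma$. If $\Gamma$ is a union of
subpresheaves over each of which $P$ has a section, then $P$ has a
section.
\end{lemma}
\begin{proof}
By Zorn's lemma there is a maximal pair of a subpresheaf $U$ and a
section $u$ over $U$. Let $v$ be a section over a subpresheaf $V$.
Then $\ext\,[\gamma\in U\mapsto u\,\gamma]\,(v\,\gamma)$, for
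$\gamma\in V$, is a section over $V$ that agrees with $u$ on
$U\cap V$. So $u$ extends to $U\cup V$, and $V\subseteq U$ by
maximality.
\end{proof}

A \emph{cell} of $J_\alpha\times\Gamma$ is the image of a map
$c:J_\alpha\times\II^p\to J_\alpha\times\Gamma$ over $J_\alpha$. The
map $c$ may identify cubes in an arbitrary way. We write $P$ also for
its pullback to $J_\alpha\times\Gamma$.

\begin{lemma}\label{lem:cell}
Let $P$ be a proposition over $\Gamma$ that has a section over every
point of $\Gamma$. Then $P$ has a section over every cell of
$J_\alpha\times\Gamma$.
\end{lemma}
\begin{proof}
Let $C$ be the image of $c$. We use induction on $p$. The map
$j\mapsto c(j,0)$ is the graph of a point of $\Gamma$, so we have a
section $b(j):P(c(j,0))$. If $p=0$, then $c$ is injective and we are
done.

Otherwise, let $\partial\subseteq C$ be the union of the images of the
$p$ faces $x_r=1$. By induction and Lemma~\ref{lem:union}, $P$ has a
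section $s$ over $\partial$. For $j:J_\alpha$ and $x:\II^p$, write
$x\wedge i$ for $(x_1\wedge i,\dots,x_p\wedge i)$. Define two elements
of $P(c(j,x))$, the first by composition with empty extent:
\begin{align*}
  a(j,x)&=\comp^i\;P(c(j,x\wedge i))\;[\,]\;b(j),\\
  t(j,x)&=\ext\;[\,c(j,x)\in\partial\mapsto s(c(j,x))\,]\;a(j,x).
\end{align*}
We show that $t$ is constant on the fibers of $c$. It then descends to
a section over $C$.

Take two elements of $J_\alpha\times\II^p$ at an object $(\alpha',I)$
with the same image $y$ under $c$. As $c$ is over $J_\alpha$, they
have the form $(j,x)$ and $(j,x')$, where $j\in G_\alpha(I)$ and
$x,x':I\to2^p$ are monotone.

Suppose first that $x(\bot)\neq\bot$. Then some coordinate of $x$ is
$1$ at $\bot$, and by monotonicity it is $1$ everywhere. So
$y\in\partial$, and $t(j,x)=s(y)=t(j,x')$. The case
$x'(\bot)\neq\bot$ is the same.

Suppose now that $x(\bot)=x'(\bot)=\bot$. Let $\pi:I\times2\to I$ be
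the projection, and define $\mu:I\times2\to I$ by $\mu(z,0)=\bot$ and
$\mu(z,1)=z$. Because $x$ preserves $\bot$, the path
$i\mapsto c(j,x\wedge i)$ is the element $c(j\pi,x\mu)$ at
$(\alpha',I\times2)$. The same holds for $x'$. Choose
$g\in G_{\alpha'}(I\times2)$ with $g|_\alpha=j\pi-j\mu$. Restricting
the equation $c(j,x)=c(j,x')$ along $(\mu,g)$ gives
\[
  c(j\pi,x\mu)=c(j\pi,x'\mu).
\]
So $a(j,x)$ and $a(j,x')$ are compositions along the same path,
starting from the same element $b(j)$, and they are equal. The
remaining arguments of $\ext$ depend only on $y$. Hence
$t(j,x)=t(j,x')$.
\end{proof}

\begin{theorem}\label{thm:pointwise}
Let $P$ be a proposition over $\Gamma$ that is a sheaf. If $P$ has a
section over every point of $\Gamma$, then $P$ has a section.
\end{theorem}
\begin{proof}
Let $\Gamma^\alpha$ be the subpresheaf generated by the elements of
stage $\alpha$. By Lemma~\ref{lem:union} it suffices to find a section
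over each $\Gamma^\alpha$. By Lemma~\ref{lem:basic}(1) it suffices to
find one over $J_\alpha\times\Gamma^\alpha$. By
Lemmas~\ref{lem:union} and~\ref{lem:cell}, it then suffices to show
that this presheaf is a union of cells.

An element of it at $(\alpha',I)$ has the form $(j,\gamma\cdot(f,g))$,
where $\gamma$ is of stage $\alpha$ and $j,g\in G_\alpha(I)$. Let
$\gamma'=\gamma\cdot(f,g-j)$, taken in $\Gamma(\alpha,I)$. Our element
is the restriction of $(0,\gamma')$ along
$(\id,j):(\alpha',I)\to(\alpha,I)$. By the Yoneda lemma,
$(0,\gamma')$ is a map
$J_\alpha\times\cst{\yon I}\to J_\alpha\times\Gamma^\alpha$ over
$J_\alpha$. Its image is a cell containing our element.
\end{proof}

\section{Choice in the model}\label{sec:choice-model}

\subsection{Connectivity of the torsors}

\begin{lemma}\label{lem:torsors}
The following hold in $\Sh$, for finite $n\geq-1$.
\begin{enumerate}
\item If $Z$ is a pointed $n$-connected Kan complex, then $L\cst{NZ}$
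  is $n$-connected.
\item If $d_\beta>n$ for $\alpha\leq\beta<\alpha'$, then
  $LT_\alpha^{\alpha'}$ is $n$-connected.
\item $LT_\beta$ is merely equivalent to $K(\ZZ/2,d_\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on $n$; the case $n=-1$ holds because $Z$ has a
base point $o$. Let $n\geq0$. A point of $\cst{NZ}$ is a vertex of
$Z$, and it is joined to $o$ by an edge. By
Theorem~\ref{thm:pointwise} we have $\tr{\eta\,o=\eta\,z}$ for all
$z:\cst{NZ}$, so $L\cst{NZ}$ is connected. Its loop space is
$L\cst{N\Omega Z}$, which is $(n-1)$-connected by induction.

(2) By Lemma~\ref{lem:basic}(1) we may assume an element of
$T_\alpha^{\alpha'}$. Then \eqref{eq:torsor} identifies
$T_\alpha^{\alpha'}$ with $\cst{NZ}$, where $Z$ is the product of the
simplicial groups $K(\ZZ/2,d_\beta)$ for $\alpha\leq\beta<\alpha'$.
This $Z$ is $n$-connected, so (1) applies.

(3) As in (2), we may replace $T_\beta$ by $\cst{K_d}$, where
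$d=d_\beta$. The type $L\cst{K_d}$ is pointed and $(d-1)$-connected by
(1). Its $d$-fold loop space is $L\cst{K_0}$, a set with two elements.
So it is a $d$-type with $\pi_d=\ZZ/2$.
\end{proof}

\subsection{Choice below the dimension of the symmetries}

\begin{theorem}\label{thm:holds}
Let $n\geq0$ be finite. If $d_\beta>n$ for all sufficiently large
$\beta$, then $\AC_n$ holds in $\Sh$.
\end{theorem}
\begin{proof}
Consider the context consisting of a set $X$ and a family $Y$ of
inhabited $n$-types over $X$, in any universe of $\Sh$. We need a
section of $\tr{\prod_xY\,x}$ over it. By
Theorem~\ref{thm:pointwise}, we may assume that $X$ and $Y$ are given
over some $J_\alpha$. By Lemma~\ref{lem:basic}(1) we may increase
$\alpha$, so we assume that $d_\beta>n$ for all $\beta\geq\alpha$.

Let $B$ be a sheaf over $J_\alpha$ that is an $n$-type. By
Lemma~\ref{lem:torsors}(2), the constant map
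$B\to(T_\alpha^{\alpha'}\to B)$ is an equivalence. Therefore:
\begin{itemize}
\item[$(*)$] every section of $B$ over $J_{\alpha'}$ is homotopic to
  the restriction of a section over $J_\alpha$.
\end{itemize}

Let $S$ be the set of homotopy classes of sections of $X$ over
$J_\alpha$. Choose a representative $e_s$ of each class $s$. By
Lemma~\ref{lem:basic}(3) and $(*)$, each $Y(e_s)$ has a section over
$J_\alpha$, and we choose one, $y_s$. Over $J_\alpha$ this gives terms
\[
  e:\cst{S}\to X,\qquad y:\prod_{s:\cst{S}}Y(e_s).
\]
If $s\neq s'$, the type $e_s=e_{s'}$ is the empty presheaf. Otherwise
it would have a section over some $J_{\alpha'}$, and so over
$J_\alpha$ by $(*)$. Since $X$ is a set, $e$ is thus an embedding, and
each fiber $F\,x=\sum_{s:\cst{S}}(e_s=x)$ is a proposition.
Transporting $y_s$ gives a map $F\,x\to Y\,x$.

It remains to show that the constant map $Y\,x\to(F\,x\to Y\,x)$ is an
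equivalence. This statement is a proposition and a sheaf over the
context $J_\alpha.X$, so by Theorem~\ref{thm:pointwise} we may check
it at points. A point is a section $x$ of $X$ over some $J_{\alpha'}$.
By $(*)$ it is homotopic to the restriction of some $e_s$. Then $F\,x$
is a proposition with a section, so it is contractible, and the
statement holds. We obtain a section of $\prod_xY\,x$ over $J_\alpha$.
\end{proof}

Since $d_\beta\geq1$, the axiom $\AC_0$ always holds in $\Sh$. So does
excluded middle.

\begin{lemma}\label{lem:countable}
If $\kappa=\omega_1$, then in $\Sh$ every product of inhabited types
over $\NN$ is inhabited.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:pointwise} we may assume that the family $Y$ is
given over $J_\alpha$. By Lemma~\ref{lem:basic}(3), each $Y\,k$ has a
section at some stage. These countably many stages have an upper bound
$\alpha'<\omega_1$. So $\prod_kY\,k$ has a section over $J_{\alpha'}$,
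and Lemma~\ref{lem:basic}(1) applies to its truncation.
\end{proof}

\subsection{An empty product}

We must check that $L$ does not destroy the torsors. For this we use
the cubical set $p^*\Gamma=\colim_\alpha\Gamma_\alpha$. The functor
$p^*$ preserves colimits, finite limits and the interval. Let $p_*$ be
its right adjoint.

\begin{lemma}\label{lem:cofree}
If $Z$ is a fibrant cubical set, then $p_*Z$ is a sheaf.
\end{lemma}
\begin{proof}
The presheaf $R=p_*Z$ is fibrant by Lemma~\ref{lem:adjoint}. Choose a
vertex $q$ of $p^*Q_\alpha$. Evaluation at $q$, followed by the
counit, is a map
\[
  p^*(R^{Q_\alpha})\to p^*(R^{Q_\alpha})\times p^*Q_\alpha
  \to p^*R\to Z .
\]
Its composite with $p^*$ of the constant map $R\to R^{Q_\alpha}$ is
the counit. So its transpose $R^{Q_\alpha}\to R$ is a left inverse of
the constant map.
\end{proof}

\begin{theorem}\label{thm:fails}
The type $\prod_{\beta:\cst{\kappa}}LT_\beta$ is empty.
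\end{theorem}
\begin{proof}
Otherwise it has a point at some stage $\alpha$. Taking $\beta=\alpha$
gives a map $t:J_\alpha\to LT_\alpha$. Write $K$ for $K_{d_\alpha}$,
so that $p^*T_\alpha=K$.

The group $K$, as the factor with index $\alpha$, acts on
$p^*LT_\alpha$, and $p^*\eta:K\to p^*LT_\alpha$ is equivariant. The
vertex $v$ of $p^*LT_\alpha$ given by $t$ comes from stage $\alpha$,
so it is fixed by this action.

Let $\tau:J_{\alpha+1}\to T_\alpha$ be the projection. By
Lemma~\ref{lem:torsors}(3), $LT_\alpha$ is connected, so the type
$\eta\,\tau=t$ over $J_{\alpha+1}$ is inhabited. By
Lemma~\ref{lem:basic}(3) it has a section at a later stage. This gives
an edge $w$ in $p^*LT_\alpha$ from $\eta\,0$ to $v$. Then
\[
  K\times\yon2\to p^*LT_\alpha,\qquad(a,i)\mapsto w(i)\cdot a
\]
is a homotopy from $p^*\eta$ to the constant map with value $v$.

On the other hand, $p_*K$ is a sheaf by Lemma~\ref{lem:cofree}. So the
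unit $T_\alpha\to p_*K$ factors through $\eta$ up to homotopy. By
transposition we get $r:p^*LT_\alpha\to K$ such that $r\circ p^*\eta$
is homotopic to the identity. Hence the identity of $K$ is
null-homotopic. Triangulating, we find that $K(\ZZ/2,d_\alpha)$ is
contractible, which is false.
\end{proof}

\section{The hierarchy}\label{sec:hierarchy}

Define the \emph{level} of $\AC_{n,m}$ to be $n$ if $m<n$, and $-1$
otherwise. Define the level of $\CC_m$ to be $\infty$.

\begin{theorem}\label{thm:main}
In HoTT, one of the axioms $\AC_{n,m}$ and $\CC_m$ implies another if
and only if its level is at least the level of the other. The axioms
of level $-1$ are provable. Moreover:
\begin{enumerate}
\item for finite $n\geq0$, $\AC_n$ is consistent with a countable
  family of $n$-connected $(n+1)$-types whose product is empty;
\item for finite $n\geq0$, $\AC_n$ together with countable choice for
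  arbitrary types does not imply $\AC_{n+1}$;
\item $\prod_{n:\NN}\AC_n$ is consistent with a countable family of
  connected types whose product is empty, so it does not imply
  $\AC_\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:torsors}(3) and Theorem~\ref{thm:fails}, the types
$LT_\beta$ form a family of $(d_\beta-1)$-connected $d_\beta$-types
over the set $\cst{\kappa}$, with empty product. For (1), take
$\kappa=\omega$ and $d_\beta=n+1$, and apply Theorem~\ref{thm:holds}.
For (2), take $\kappa=\omega_1$ instead and use also
Lemma~\ref{lem:countable}. For (3), take $\kappa=\omega$ and
$d_\beta=\beta+1$. Then $\AC_n$ holds for every numeral $n$, and the
natural numbers of $\Sh$ are $\cst{\NN}$.

By Theorems~\ref{thm:finite} and~\ref{thm:infinite}, an axiom of level
$n\geq0$ is equivalent to $\AC_n$. Clearly $\AC_n$ implies $\AC_k$ for
$k\leq n$. By (1), $\AC_n$ implies no axiom of higher level. Finally,
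$\AC_0$ is not provable, since countable choice for sets fails in a
model of HoTT~\cite{CRS}.
\end{proof}

Exercise~7.8 of~\cite{HoTT} also asks whether the axioms $\AC_{n,m}$
with $m\geq0$ are consistent with univalence. They all are, since they
follow from $\AC_\infty$, which holds in the simplicial model.

\begin{corollary}
For finite $n\geq0$, it is consistent with HoTT and $\AC_n$ that
$H^{n+2}(\NN;\ZZ/2)\neq0$, and that some $(n+1)$-type admits no
surjection from an $n$-type. It is consistent with HoTT and
$\prod_n\AC_n$ that a Postnikov tower of connected types has empty
limit.
\end{corollary}
\begin{proof}
Write $Y\,k=LT_k$. We first use the model of
Theorem~\ref{thm:main}(1), and put $K=K(\ZZ/2,n+1)$. The type of
pointed self-equivalences of $K$ is $\mathrm{Aut}(\ZZ/2)$, which is
contractible. So evaluation at the base point is an equivalence
$(K\simeq K)\to K$. The component of the universe at $K$ is therefore
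a $K(\ZZ/2,n+2)$. The family $Y$ is a map from $\NN$ to this
component. It is not merely equal to the constant map, since
$\NN\to K$ is inhabited and $\prod_kY\,k$ is not. This is a nonzero
class in $H^{n+2}(\NN;\ZZ/2)$.

Suppose that an $n$-type $Z$ surjects onto $\sum_kY\,k$. The fibers of
$Z$ over $\NN$ are inhabited $n$-types. By $\AC_n$ their product is
inhabited, and hence so is $\prod_kY\,k$, a contradiction.

In the model of Theorem~\ref{thm:main}(3), the type $Y\,k$ is a
$k$-connected $(k+1)$-type. So the types $Z_n=\prod_{k<n}Y\,k$ are
connected and satisfy $\tr{Z_{n+1}}_n\simeq Z_n$. Their limit is
$\prod_kY\,k$, which is empty.
\end{proof}

In particular, the usual axiom of choice does not prove that every
groupoid is covered by a set. Nor does it prove the additivity axiom
for cohomology, even for a countable sum of points.

\section{Related and future work}

Blass~\cite{Blass} proved in ZF that the axiom of choice is equivalent
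to the vanishing of the first cohomology of all discrete spaces.
Shulman~\cite{Shulman13} discussed the link between choice and
cohomology in homotopy type theory. The case $n=0$ of
Theorem~\ref{thm:finite} is the type-theoretic form of Blass's
theorem. It is known that $\AC_\infty$ is equivalent to $\AC_0$
together with the statement that every type is covered by a
set~\cite{nLab}. Our models show that the second condition cannot be
dropped. Anel and Barton~\cite{AB} study homotopical forms of
countable and dependent choice in $\infty$-toposes and their bearing
on Postnikov completeness. We know of no earlier separation of the
axioms $\AC_n$ for $n\geq0$.

The models are higher analogues of the second Fraenkel
model~\cite{Jech}, in which a countable product of copies of $\ZZ/2$
acts on countably many pairs of atoms. There the symmetries obstruct
choice for sets, as do the covers in the stack and sheaf models
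of~\cite{CMR,CRS}. Here the groups are connected, so they leave the
sets alone.

Coquand, H\"ofer and Sattler~\cite{CHS}, building on~\cite{CRS},
construct models in presheaves on a category internal to cubical sets.
Our base category is of this kind. They work constructively and use a
cobar modality to make equivalences levelwise. Sattler~\cite{Sattler25}
also uses a modality, to obtain a constructive model of
$\infty$-groupoids. Theorem~\ref{thm:pointwise} plays a similar role
here, but it concerns only propositions and its proof is classical.
We expect $\Sh$ to present the limit of the $\infty$-toposes of spaces
with a $G_\alpha$-action, which has a model of type theory
by~\cite{Shulman19}. We neither prove nor use this comparison.

Some questions remain:
\begin{enumerate}
\item Identify the $\infty$-topos presented by $\Sh$.
\item For which $\kappa$ and $d$ does $\Sh$ satisfy Whitehead's
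  principle?
\item Which implications hold between the individual statements
  $\V_k$?
\end{enumerate}

\end{document}
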